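\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\core}{core}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\xnz}{X_n^{\Z}}
\newcommand{\xnn}{X_n^{\N}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\On}{\mathcal{O}_n}
\newcommand{\Ln}{\mathcal{L}_n}
\newcommand{\SLn}{\widetilde{\mathcal{L}}_n}
\newcommand{\shifts}{\langle\sigma_n\rangle}
\newcommand{\auts}{\Aut(\xnz,\sigma_n)}
\newcommand{\enos}{\End(\xnz,\sigma_n)}

\begin{document}

\title[The two-sided shift: a short proof]
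{Automorphisms of the two-sided shift and the Higman--Thompson groups:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belk, Bleak, Cameron and Olukoya proved that the automorphism group of the
two-sided full shift on $n$ letters, modulo its centre, is isomorphic to the
Lipschitz subgroup $\Ln$ of $\Out(G_{n,n-1})$. In this article we give a
short proof.

The Cantor space on which $G_{n,n-1}$ acts is the space of shift orbits of
non-zero sequences that vanish far to the left, so automorphisms of the shift
yield homeomorphisms of it directly. Together with $G_{n,n-1}$, these generate
a group whose quotient by $G_{n,n-1}$ is readily identified with each of the
two groups in the theorem. The argument never multiplies or minimises a
transducer. The same lemmas give the corresponding result for endomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

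The article \cite{BBCO} of Belk, Bleak, Cameron and Olukoya links the group
$\auts$ of automorphisms of the two-sided full shift to the Higman--Thompson
group $G_{n,n-1}$. By earlier work \cite{BCMNO}, the group $\Out(G_{n,n-1})$
can be viewed as a group $\On$ of finite transducers. Let $\Ln\subseteq\On$
consist of those transducers which write as many letters as they read around
every circuit. Our purpose is to give a simpler proof of the main result of
\cite{BBCO}.

\begin{theorem}[{\cite[Theorem 1.1]{BBCO}}]\label{thm:main}
For every $n\ge2$ there is a short exact sequence
\[
1\longrightarrow\shifts\longrightarrow\auts\longrightarrow\Ln
\longrightarrow1,
\]
in which $\shifts\cong\Z$ is the centre of $\auts$.
\end{theorem}

The group $G_{n,n-1}$ acts on a union of $n-1$ copies of $\xnn$, which we
realise as
\[
\CC=\{x\in\xnn : x_0\ne0\}.
\]
After padding with zeros on the left, $\CC$ contains exactly one point from
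each shift orbit of non-zero sequences that vanish far to the left. An
automorphism of the shift fixing the zero sequence permutes these orbits, and
so acts on $\CC$. This accounts for the parameter $n-1$.

We say that a map of $\CC$ \emph{follows} an endomorphism $\varphi$ of the
shift if it agrees with $\varphi$ up to a bounded prefix and a locally
constant translation (Definition~\ref{def:follow}). Let $\FF$ be the set of
homeomorphisms of $\CC$ which follow an automorphism. We prove that
\[
\auts/\shifts\;\cong\;\FF/G_{n,n-1}\;\cong\;\Ln .
\]
The first isomorphism involves no transducers, and already embeds
$\auts/\shifts$ in $\Out(G_{n,n-1})$. The second identifies the image.

In \cite{BBCO} the isomorphism is extended to a monoid $\SLn$ of transducers.
Our lemmas give this too.

\begin{theorem}[\cite{BBCO}]\label{thm:monoid}
The monoids $\enos/\shifts$ and $\SLn$ are isomorphic.
\end{theorem}

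\subsection*{The ideas and their sources}

The only earlier proof of Theorem~\ref{thm:main} known to us is the original
one, on which the sequel \cite{Olukoya} builds. It represents a block map by a
synchronous transducer, minimises it, and shows that minimisation respects
products. Minimisation loses the position of the output, so this is recorded
by an \emph{annotation} of the states. Annotations are then tracked through
the removal of incomplete response, the merging of states and the formation of
products, and an annotated transducer is shown to be determined by its action.
Here all of that is replaced by composition of maps of $\CC$ and the single
formula \eqref{eq:cone}. The longer route also produces a formula for
multiplying annotated transducers, which we neither need nor reprove.

Several of our ingredients are known. The action on shift orbits of sequences
with a constant left tail is due to Frisch, Schlank and Tamuz \cite{FST}, who
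used it to find the amenable radical of $\auts$. Our contribution is to
observe that this action normalises $G_{n,n-1}$ and to derive
Theorem~\ref{thm:main} from it. Conti, Hong and Szyma\'nski \cite{CHS} studied
homeomorphisms of $\xnn$ which, with their inverses, eventually commute with
the shift. They embedded a quotient of this group in $\auts/\shifts$, and
showed that the embedding is onto for prime $n$ but not in general.
Proposition~\ref{prop:first} is a variant of their result, in which the space
is $\CC$ and the translation may vary. Continuously varying translations occur
in Matsumoto's work on orbit equivalence \cite{Matsumoto}. The construction in
Lemma~\ref{lem:back} is the action of an annotated transducer from
\cite{BBCO}, and the bi-Lipschitz description of $\Ln$ in
Lemma~\ref{lem:inverse} comes from \cite{BCMNO}. We prove everything that we
use from this list.

Two results are quoted. One is the Curtis--Hedlund--Lyndon theorem. The other
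is the identification of $\On$ with $\Out(G_{n,n-1})$
(Theorem~\ref{thm:BCMNO}), which is quoted in \cite{BBCO} as well and is what
makes $\Ln$ a set of outer automorphisms. The latter plays no part in the
embedding (Proposition~\ref{prop:first}) or in Theorem~\ref{thm:monoid}.

\section{Block maps and Ryan's Theorem}

Fix $n\ge2$ and let $X_n=\{0,\dots,n-1\}$. Maps act on the right, $0\in\N$,
and $|w|$ is the length of a word $w$. The shift of $\xnz$ is given by
$(x\sigma_n)_i=x_{i-1}$. An \emph{endomorphism} is a continuous self-map of
$\xnz$ commuting with $\sigma_n$, and an \emph{automorphism} is a bijective
endomorphism.

The Curtis--Hedlund--Lyndon theorem \cite{Hedlund} says that the endomorphisms
are the maps $\varphi$ of the form
\[
(x\varphi)_i=(x_{i-R}\dots x_{i+R})f\qquad(i\in\Z)
\]
for some \emph{radius} $R\ge0$ and \emph{rule} $f\colon X_n^{2R+1}\to X_n$.
The radius can always be increased. A rule also defines a self-map $\hat f$ of
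$\xnn$, by $(z\hat f)_i=(z_i\dots z_{i+2R})f$.

The statement about the centre in Theorem~\ref{thm:main} is classical, and is
cited in \cite{BBCO}. For completeness we include a proof, by the standard
marker method of \cite{Hedlund,BLR}.

\begin{theorem}[Ryan \cite{Ryan}]\label{thm:ryan}
The centre of $\auts$ is $\shifts\cong\Z$.
\end{theorem}

\begin{proof}
Clearly $\sigma_n$ is central and of infinite order. Let $\varphi$ be central,
of radius $R$. Choose a word $v$ containing all words of length $4R+1$, put
$M=|v|+2R+4$, and let $w_c=1^M0vc0$ for $c=0,1$. A prefix of $w_c$ ending in
$0$ begins with $1^M$, which occurs in $w_0$ and $w_1$ only at the start. So
distinct occurrences of these words never overlap, and exchanging them
wherever they occur is an involution $\tau\in\auts$.

Let $x=\dots w_0w_0\dots$, with a copy of $w_0$ starting at index $0$. Since
$x\varphi\tau=x\tau\varphi\ne x\varphi$, the sequence $x\varphi$ contains some
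$w_c$. Having period $|w_c|$, it is a shift of $\dots w_cw_c\dots$. It is
constant on $[R,M-R)$, and this interval is longer than $0vc0$, so it lies in
a block $1^M$. That block starts at an index $j$ with $|j|\le R$. Now
$\varphi\sigma_n^{-j}$ has radius $2R$ and leaves a copy of $v$ in $x$
unchanged. Its rule therefore sends each word of length $4R+1$ to its middle
letter, and $\varphi=\sigma_n^j$.
\end{proof}

\section{Transducers and the group $\Ln$}

\subsection{The group $G_{n,n-1}$}

An \emph{address} is a non-empty word $u$ whose first letter is not $0$, and
its \emph{cone} is $u\xnn\subseteq\CC$. A statement holds for \emph{long}
addresses if it holds for all but finitely many. By compactness, a continuous
map from $\CC$ to a discrete set has finite image and is constant on the cone
of each long address.

The group $G=G_{n,n-1}$ consists of the homeomorphisms $g$ of $\CC$ such that,
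for each long address $u$, there is a word $u'$ with $(uz)g=u'z$ for all
$z\in\xnn$.

\subsection{Local actions and cores}

Let $h\colon\CC\to\CC$ be continuous and constant on no cone. For an address
$u$, let $\theta(u)$ be the longest common prefix of the image of its cone.
The \emph{local action} $h_u\colon\xnn\to\xnn$ is defined by
\[
(uz)h=\theta(u)\,(zh_u).
\]
The local actions are the states of the \emph{minimal transducer} of $h$
\cite{GNS} (we omit the initial state, which only reads $x_0$). On reading a
letter $a$, the state $h_u$ passes to $h_{ua}$ and writes the word
$\lambda(a,h_u)$ given by $\theta(ua)=\theta(u)\lambda(a,h_u)$. This word is
the longest common prefix of $(a\xnn)h_u$, so it and the new state depend only
on $a$ and the map $h_u$. By continuity, reading $z\in\xnn$ from the state
$h_u$ writes $zh_u$.

We call $h$ \emph{synchronizing} if there is a $k$ such that, for $|u|>k$, the
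map $h_u$ depends only on the last $k$ letters of $u$. Then $h$ has finitely
many local actions, and those with $|u|>k$ form a transducer $\core(h)$ which
does not depend on $k$. A word of length $k$ leads from every state to one and
the same state, which it is said to \emph{force}. Every state of the core is
forced by some word, so the core is strongly connected.

Let $\BB$ be the set of homeomorphisms $h$ of $\CC$ for which $h$ and $h^{-1}$
are synchronizing. Their cores are the elements of the group
$\On=\mathcal{O}_{n,n-1}$.

\begin{theorem}[Bleak, Cameron, Maissel, Navas and Olukoya \cite{BCMNO}]
\label{thm:BCMNO}
The set $\BB$ is a group normalising $G$, and conjugation identifies it with
$\Aut(G)$. The map $\core\colon\BB\to\On$ is an epimorphism with kernel $G$.
In particular $\On\cong\Out(G)$.
\end{theorem}

\subsection{The Lipschitz condition}

The \emph{excess} of a path in a transducer is the length of its output minus
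the length of its input. A transducer is \emph{Lipschitz} if every circuit
(closed path) has excess zero. As in \cite[Section 4.1]{BBCO}, $\Ln$ is the
set of Lipschitz elements of $\On$. We check that it is closed under inverses.

\begin{lemma}\label{lem:inverse}
If $h\in\BB$ and $\core(h)$ is Lipschitz, then so is $\core(h^{-1})$.
\end{lemma}

\begin{proof}
Write $x\wedge y$ for the longest common prefix of distinct sequences. We show
that $h\in\BB$ has Lipschitz core if and only if $|xh\wedge yh|-|x\wedge y|$
is bounded. This suffices, as the latter condition is symmetric in $h$ and
$h^{-1}$.

A circuit can be repeated, and deleting circuits from a path leaves a path of
bounded length. So the core is Lipschitz exactly when the excesses of its
paths are bounded, that is, when $|\theta(u)|-|u|$ is bounded. If $x=uz$ and
$y=uz'$, where $u$ is an address and $z_0\ne z'_0$, then
\[
|xh\wedge yh|-|x\wedge y|=\bigl(|\theta(u)|-|u|\bigr)+|zh_u\wedge z'h_u|.
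\]
The last term is bounded, because there are finitely many $h_u$, each is
continuous and injective, and $(z,z')$ ranges over a compact set. The
remaining pairs, those with $x_0\ne y_0$, also form a compact set and so do
not affect boundedness.
\end{proof}

\section{Automorphisms of the shift as outer automorphisms of $G_{n,n-1}$}

\subsection{Maps which follow an endomorphism}

We regard $\CC$ as a subset of $\xnz$ by setting $x_i=0$ for $i<0$.

\begin{definition}\label{def:follow}
A continuous map $h\colon\CC\to\CC$ \emph{follows} an endomorphism $\varphi$
if there are $N\in\N$ and a continuous function $d\colon\CC\to\Z$ such that
\[
(xh)_i=(x\varphi)_{i+d(x)}\qquad\text{for all $x\in\CC$ and $i\ge N$.}
\]
\end{definition}

Suppose this holds, and let $\varphi$ have radius $R$ and rule $f$. On the
cone of a long address $u$, both $d$ and the first $N$ letters of the image
are constant, and $|u|-R-d\ge N$. For $i\ge N$, the $i$th letter of $(uz)h$ is
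computed from the window of radius $R$ about $i+d$, and this window misses $z$
exactly when $i<|u|-R-d$. Hence there is a word $w_u$ such that
\begin{equation}\label{eq:cone}
(uz)h=w_u\,\bigl((vz)\hat f\,\bigr)\quad\text{for all $z\in\xnn$},
\qquad |w_u|=|u|-R-d,
\end{equation}
where $v$ consists of the last $2R$ letters of $u$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item If $h$ follows $\varphi$ and $h'$ follows $\varphi'$, then $hh'$ follows
$\varphi\varphi'$.
\item If $h$ follows $\varphi$, then $h$ follows $\psi$ if and only if
$\psi\in\varphi\shifts$.
\item A homeomorphism follows the identity if and only if it lies in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $d$ and $d'$ be the two translations. From index $N$ on, $xh$ is a
translate of $x\varphi$. As $d'$ is bounded and $\varphi'$ has finite radius,
for all $i$ beyond a bound independent of $x$ we have
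\[
(xhh')_i=(xh\varphi')_{i+d'(xh)}=(x\varphi\varphi')_{i+d'(xh)+d(x)}.
\]

(b) A power of $\sigma_n$ can be absorbed in $d$. Conversely, let $h$ follow
$\psi$, and take $x\in\CC$ in which every word occurs infinitely often. For
some $j$, the sequences $x\psi$ and $x\varphi\sigma_n^j$ agree at all large
indices. So the rules of $\psi$ and $\varphi\sigma_n^j$, taken with a common
radius, agree on every word.

(c) One direction is \eqref{eq:cone} with $R=0$. For the other, suppose that
$(uz)g=u'z$ for all addresses $u$ of some fixed length. Take $d=|u|-|u'|$ on
the cone of $u$, and $N=\max|u'|$.
\end{proof}

\subsection{From $\auts$ to $\Out(G_{n,n-1})$}

\begin{lemma}\label{lem:lift}
Every automorphism $\varphi$ is followed by a homeomorphism.
\end{lemma}

\begin{proof}
Suppose first that $\varphi$ fixes the zero sequence, and let $R$ be a radius.
For $x\in\CC$, the sequence $x\varphi$ is non-zero and vanishes at all indices
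below $-R$. So it has a first non-zero letter, whose index $d(x)$ is locally
constant in $x$. Put
\[
xh=x\varphi\sigma_n^{-d(x)},
\]
the unique point of $\CC$ in the shift orbit of $x\varphi$. Then $h$ is
continuous and follows $\varphi$, and the same construction applied to
$\varphi^{-1}$ gives its inverse.

In general $\varphi$ takes the zero sequence to a constant sequence. So
$\varphi=\psi\rho$, where $\psi$ fixes the zero sequence and $\rho$ applies
one permutation of $X_n$ at every index. Applying that permutation at every
positive index gives a homeomorphism of $\CC$ which follows $\rho$. Now use
Lemma~\ref{lem:basic}(a).
\end{proof}

Recall that $\FF$ is the set of homeomorphisms of $\CC$ which follow an
automorphism.

\begin{prop}\label{prop:first}
The set $\FF$ is a group with normal subgroup $G$, and
\[
\auts/\shifts\;\cong\;\FF/G\;\le\;\Out(G).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:basic}, $\FF$ contains $G$ and is closed under products. Let
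$h\in\FF$ follow $\varphi$, and choose a homeomorphism $h'$ following
$\varphi^{-1}$. Then $g=hh'$ follows the identity, so $g\in G$ and
$h^{-1}=h'g^{-1}\in\FF$. The map $h\mapsto\varphi\shifts$ is a well-defined
homomorphism with kernel $G$ by Lemma~\ref{lem:basic}, and it is onto by
Lemma~\ref{lem:lift}.

Each cone is the set of points moved by some element of $G$. A homeomorphism
commuting with $G$ therefore preserves all cones, and is trivial. So
conjugation embeds $\FF$ in $\Aut(G)$, and $\FF/G$ in $\Out(G)$.
\end{proof}

\subsection{The image is $\Ln$}

\begin{lemma}\label{lem:forth}
Let $h$ follow $\varphi$ and be constant on no cone. Then $h$ is
synchronizing, and $\core(h)$ is Lipschitz and depends only on $\varphi$.
\end{lemma}

\begin{proof}
Let $u$ be long. In the notation of \eqref{eq:cone}, let $\Lambda(v)$ be the
longest common prefix of the sequences $(vz)\hat f$ for $z\in\xnn$. Then
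\[
\theta(u)=w_u\Lambda(v)\qquad\text{and}\qquad(vz)\hat f=\Lambda(v)\,(zh_u).
\]
So $h_u$ is determined by $f$ and $v$. Thus $h$ is synchronizing, with a core
depending only on $\varphi$.

Consider a circuit with input $c$ at the state $h_u$. Replacing $u$ by
$uc^{2R}$, we may assume that $u$ and $uc$ end in the same word $v$. As $d$
has the same value on their cones, the output of the circuit has length
\[
|\theta(uc)|-|\theta(u)|=|w_{uc}|-|w_u|=|c|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:back}
Let $T$ be a Lipschitz core. There is an endomorphism which is followed by
every synchronizing map with core $T$.
\end{lemma}

\begin{proof}
Fix a state $p$, and let $\alpha(q)$ be the excess of a path from $p$ to $q$.
The choice of path does not matter, since one return path closes any two of
them to circuits. For $x\in\xnz$, let $q_i$ be the state forced by the letters
preceding $x_i$, and put $t_i=i+\alpha(q_i)$. Reading $x_i$ leads from $q_i$
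to $q_{i+1}$, so $|\lambda(x_i,q_i)|=t_{i+1}-t_i$. Define $x\varphi$ by
writing $\lambda(x_i,q_i)$ on the interval $[t_i,t_{i+1})$ for each $i$. Since
$t_i-i$ is bounded, these intervals partition $\Z$, and each letter of
$x\varphi$ depends on a bounded window of $x$. The construction commutes with
$\sigma_n$, so $\varphi$ is an endomorphism.

Let $h$ have core $T$, and fix a large $m$. If $x=uz\in\CC$ with $|u|=m$, then
$h_u=q_m$. So $xh$ from index $|\theta(u)|$ on and $x\varphi$ from index $t_m$
on are both equal to $zh_u$. Thus $h$ follows $\varphi$, with
$N=\max_{|u|=m}|\theta(u)|$ and $d(x)=t_m-|\theta(u)|$, which depends only on
$u$.
\end{proof}

\begin{prop}\label{prop:second}
We have $\FF=\{h\in\BB:\core(h)\in\Ln\}$.
\end{prop}

\begin{proof}
If $h\in\FF$, then Lemma~\ref{lem:forth} applies to both $h$ and $h^{-1}$, so
$h\in\BB$ and $\core(h)\in\Ln$. Conversely, let $h\in\BB$ have Lipschitz core.
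By Lemmas~\ref{lem:inverse} and~\ref{lem:back}, the maps $h$ and $h^{-1}$
follow endomorphisms $\varphi$ and $\psi$. By Lemma~\ref{lem:basic}, both
$\varphi\psi$ and $\psi\varphi$ are powers of $\sigma_n$. So $\varphi$ is
bijective and $h\in\FF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:first} gives $\auts/\shifts\cong\FF/G$. By
Proposition~\ref{prop:second}, the isomorphism $\BB/G\cong\On$ of
Theorem~\ref{thm:BCMNO} carries $\FF/G$ onto $\Ln$. This gives the exact
sequence, in which $\varphi$ is sent to the core of any homeomorphism
following it. The kernel is the centre by Theorem~\ref{thm:ryan}.
\end{proof}

\section{An application to $\enos$}

We recall the monoid $\SLn$ of \cite[Section 4.1]{BBCO}. For a state $q$ of a
transducer $T$, write $T_q$ for the induced self-map of $\xnn$, and $[T,q]$
for the self-map $x_0z\mapsto x_0\,(zT_q)$ of $\CC$. The elements of $\SLn$
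are of two kinds.

The first are the finite Lipschitz transducers $T$ with the following
properties: every word of some fixed length forces a state, every state is so
forced, the maps $T_q$ are distinct, and the values of each $T_q$ have no
common non-empty prefix. These are exactly the Lipschitz cores. Indeed, a
Lipschitz core has these properties, and conversely they imply that
$T=\core([T,q])$ for every $q$.

The second are the one-state transducers $Z_a$, for $a\in X_n$, which write
$a$ on reading any letter. We agree that a map has core $Z_a$ if it follows
the constant endomorphism with value $\dots aaa\dots$.

The product $TU$ is defined by feeding the output of $T$ to $U$, starting from
a pair of states $(p,q)$ in the core of the combined machine, and taking the
core of the minimal transducer of the resulting map. It is $Z_a$ if the output
is always $aaa\dots$. In our notation the definition reads
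$TU=\core([T,p][U,q])$.

\begin{proof}[Proof of Theorem~\ref{thm:monoid}]
An endomorphism $\varphi$ with rule $f$ is followed by the map
$x_0z\mapsto x_0\,(z\hat f)$. If $\varphi$ is not constant then neither is
$f$, so by \eqref{eq:cone} no map following $\varphi$ is constant on a cone.
Hence all maps following $\varphi$ have the same core $T^\varphi\in\SLn$, by
Lemma~\ref{lem:forth} or, for constant $\varphi$, by our convention. Likewise,
by Lemma~\ref{lem:back} or the convention, all maps with a given core in
$\SLn$ follow a common endomorphism.

Thus $\varphi\mapsto T^\varphi$ is onto. By Lemma~\ref{lem:basic}(b), its
fibres are the sets $\varphi\shifts$, and $[T^\varphi,p]$ follows $\varphi$.
Finally $[T^\varphi,p][T^\psi,q]$ follows $\varphi\psi$ by
Lemma~\ref{lem:basic}(a), so $T^\varphi T^\psi=T^{\varphi\psi}$.
\end{proof}

\end{document}
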